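# A Short Proof of the Classical Limit of Dynamics for Actions of $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel showed that when a locally compact space is quantized by an action of $\mathbb R^d$, the quantum evolution for a smooth bounded Hamiltonian tends in norm to the classical one. We give a short proof, with error $O(\hbar^2)$. The existence of the classical flow and the bounds on its derivatives, which occupy most of the original proof, are read off from one differential equation in a Banach space.

## Introduction

Let $V=\mathbb R^d$ act on a locally compact space $M$, and let $J$ be a real skew-symmetric $d\times d$ matrix. These data give a Poisson bracket on an algebra $B^\infty$ of functions on $M$ which are smooth along the orbits. In [Rf1] Rieffel quantized this bracket by a family of C\*-algebras $B_\hbar$. A real $H\in B^\infty$ then has a classical flow $\beta$ and quantum flows $\beta^\hbar$. The main theorem of [Rf2] says that for $f\in B^\infty$ we have $\|\beta^\hbar_tf-\beta_tf\|_\hbar\to0$ as $\hbar\to0$, uniformly for bounded $t$. We give a simpler proof under the same hypotheses. In particular, the action need not be free and $J$ may be degenerate.

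Most of the work lies on the classical side. One must construct $\beta$ on a space which is not a manifold, and then bound high derivatives of $\beta_tf$ uniformly over $M$. Sections 3 and 4 of [Rf2] do this in four steps:

1. The problem is lifted to a free action on $V\times M$, where a theorem from [B] provides a flow.
2. An estimate of path lengths shows that this flow preserves uniform continuity.
3. The flow is pushed down to $M$ through a quotient by a second action.
4. Its derivatives are bounded one order at a time, using Gronwall's inequality and the higher chain rule.

Order-by-order estimates of the flow are also usual in proofs of Egorov's theorem on $\mathbb R^{2n}$. See [BoR], chapter 11 of [Z], or, recently, section 5 of [GZ].

We need none of these steps. Write the action as $m+x$, and take as unknown the displacement of all points at once, which is a bounded continuous function from $M$ to $V$. Hamilton's equation becomes a smooth differential equation in the Banach space of such functions. If $\Psi$ is its flow, then
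$$\beta_t(m+x)=m+\Psi_t(x)(m),$$
where on the right $x$ is viewed as a constant function. So translating $m$ amounts to changing the initial condition. Smooth dependence on initial conditions now gives derivatives of all orders, and they are uniform in $m$ because the norm is the supremum norm.

On the quantum side we treat the commutator as a central difference of the function $\hbar\mapsto H\times_\hbar g$. This replaces the reworking in [Rf2] of the proof of theorem 9.3 of [Rf1]. It also yields the rate $\hbar^2$, which is mentioned without proof in [Rf2]. We use no result of [Rf2], and from [Rf1] only the construction of $B_\hbar$. We quote three textbook results, each stated where it is used: the Calderón–Vaillancourt inequality (which already underlies that construction), the basic theorem on differential equations in Banach spaces, and the usual criterion for a core.

Several of the ideas are old. The comparison of the two flows by Duhamel's formula is the same as in [Rf2], [Z] and section II.2.7 of [Ld]. The cancellation of even orders in the commutator is standard in the Weyl calculus. For $d=1$ the displacement is a time change, and flows of this kind are studied in [BD]. Obtaining regularity from calculus on a space of maps is a method of Robbin [Ro] and of Ebin and Marsden [EM]. Walter, in section 4.3 of [W], also solves a flow equation in a space of bounded continuous functions, and then handles derivatives through a further linear equation. Our contribution is to use the displayed identity in place of the four steps above.

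## 1. The classical flows

Let $\alpha$ be a jointly continuous action of $V$ on $M$. We write $m+x$ for $\alpha_x^{-1}(m)$. The induced action on the algebra $C_b(M)$ of bounded continuous complex functions is then $(\alpha_xf)(m)=f(m+x)$.

Let $B$, respectively $B^\infty$, consist of those $f\in C_b(M)$ for which $x\mapsto\alpha_xf$ is continuous, respectively smooth, for the supremum norm. Then $B$ is a unital C\*-algebra in which $B^\infty$ is dense. It contains the algebra $A$ of continuous functions vanishing at infinity. For $f\in B^\infty$ we denote the partial derivatives of $x\mapsto\alpha_xf$ at $0$ by $\partial_jf$ and $\partial^\mu f$. The norms
$$|f|_k=\sum_{|\mu|\le k}\|\partial^\mu f\|_\infty/\mu!$$
make $B^\infty$ a Fréchet algebra. They are submultiplicative and $\alpha$-invariant, and $x\mapsto\alpha_xf$ is smooth for each of them.

By a vector field we mean a function $\Phi:M\to V$ whose components $\Phi_j$ lie in $B^\infty$. It acts on $B^\infty$ by $\delta_\Phi f=\sum_j\Phi_j\,\partial_jf$.

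**1.1 THEOREM.** *For each vector field $\Phi$ there is a continuous flow $\beta$ on $M$ with the following properties, where $\beta_tf=f\circ\beta_t$.*

*(a) For $f\in B^\infty$, the map $t\mapsto\beta_tf$ is a smooth curve in the Fréchet space $B^\infty$, with derivative $\delta_\Phi\beta_tf=\beta_t\delta_\Phi f$.*

*(b) $\beta$ acts as a strongly continuous automorphism group of $B$ preserving $A$, and its generator is the closure of $\delta_\Phi$.*

This comprises theorems 1.3 and 1.4 of [Rf2]. Only (a) enters our estimates, while (b) shows that $\beta$ is the flow considered there. The proof is in section 3.

## 2. The classical limit

We first recall the construction of $B_\hbar$ from chapters 1–4 of [Rf1]. Put $e(t)=e^{2\pi it}$. For $\hbar\in\mathbb R$, the oscillatory integral
$$f\times_\hbar g=\iint\alpha_{\hbar Ju}(f)\,\alpha_v(g)\,e(u\cdot v)\,du\,dv$$
defines an associative product on $B^\infty$ with complex conjugation as involution. As usual, an oscillatory integral is computed by inserting a factor $\chi(\varepsilon u)\chi(\eta v)$ and letting $\varepsilon,\eta\to0$. Here $\chi\in C_c^\infty(V)$ is real, even, and equal to $1$ near $0$.

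The C\*-norm $\|f\|_\hbar$ is the norm of the operator
$$(L_f\xi)(x)=\iint\alpha_{x+\hbar Ju}(f)\,\xi(x+v)\,e(u\cdot v)\,du\,dv=\int\alpha_{x-\hbar Ju}(f)\,\hat\xi(u)\,e(u\cdot x)\,du .$$
It acts on the $B$-valued Schwartz functions on $V$, normed by $\|\xi\|^2=\sup_m\int|\xi(x)(m)|^2dx$. The completion of $B^\infty$ for $\|\cdot\|_\hbar$ is $B_\hbar$.

The Calderón–Vaillancourt inequality [CV] says that the operator $\xi\mapsto\int\sigma(x,u)\hat\xi(u)e(u\cdot x)\,du$ on $L^2(V)$ has norm at most $C_d\max_{|\nu|\le k}\|\partial^\nu\sigma\|_\infty$. Here $\sigma$ is any smooth function which is bounded together with its derivatives, and $C_d$ and $k$ depend only on $d$. We fix this $k$. Taking $\sigma(x,u)=f(m+x-\hbar Ju)$ for each $m$, we get a constant $K$, depending only on $d$ and $J$, with
$$\|f\|_\hbar\le K|f|_k\qquad(f\in B^\infty,\ |\hbar|\le1).\tag{2.1}$$

Now fix a real $H\in B^\infty$. For $\hbar\neq0$ set
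$$\delta g=\{H,g\}=\sum_{j,l}J_{jl}\,\partial_jH\,\partial_lg,\qquad\quad \delta_\hbar g=\frac{\pi}{i\hbar}\,(H\times_\hbar g-g\times_\hbar H).$$
Then $\delta=\delta_\Phi$ for $\Phi_l=\sum_jJ_{jl}\partial_jH$, and the classical flow $\beta$ is the one given by Theorem 1.1. The operator $\delta_\hbar$ is bounded on $B_\hbar$, and the quantum flow is $\beta_t^\hbar=\exp(t\delta_\hbar)$. This is conjugation by the unitary $\exp(-i\pi tH/\hbar)$ of $B_\hbar$, so it is isometric.

**2.2 THEOREM.** *For every $f\in B^\infty$ we have $\|\beta^\hbar_tf-\beta_tf\|_\hbar\to0$ as $\hbar\to0$, uniformly for $t$ in bounded intervals. More precisely, let $n=k+2d+4$. There is a constant $C$, depending only on $d$, $J$ and $H$, such that*
$$\|\beta^\hbar_tf-\beta_tf\|_\hbar\le C\,\hbar^2\,T\max_{|s|\le T}|\beta_sf|_n\qquad(|t|\le T,\ 0<|\hbar|\le1).$$

The maximum is finite by Theorem 1.1(a). Below, $C$ denotes various constants depending only on $d$, $J$ and $H$. We begin by comparing the generators.

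**2.3 LEMMA.** *For $g\in B^\infty$ and $0<|\hbar|\le1$ we have $|\delta_\hbar g-\delta g|_k\le C\hbar^2|g|_n$.*

*Proof.* Put $p(\hbar)=H\times_\hbar g$. Conjugating the integral for $H\times_\hbar\bar g$ and replacing $u$ by $-u$ gives
$$g\times_\hbar H=\overline{H\times_\hbar\bar g}=p(-\hbar).$$
Thus $\delta_\hbar g=(\pi/i\hbar)\,(p(\hbar)-p(-\hbar))$. By Taylor's formula it suffices to show that $p$ is $C^3$ on $[-1,1]$, with
$$|p'''(\hbar)|_k\le C|g|_n\qquad\text{and}\qquad p'(0)=\frac{i}{2\pi}\,\delta g .$$

Let $\rho^2=1+|u|^2+|v|^2$ and $Qa=(1-\Delta/4\pi^2)(\rho^{-2}a)$, where $\Delta$ is the Laplacian in $(u,v)$. Since $(1-\Delta/4\pi^2)\,e(u\cdot v)=\rho^2e(u\cdot v)$, integration by parts gives
$$\iint a\,e(u\cdot v)\,du\,dv=\iint(Q^{d+2}a)\,e(u\cdot v)\,du\,dv\tag{2.4}$$
for smooth compactly supported $a:V\times V\to B^\infty$. The operator $Q^{d+2}$ has order $2d+4$ and coefficients $O(\rho^{-2d-4})$, and $\rho^{-2d-1}$ is integrable. So, by dominated convergence, (2.4) expresses the oscillatory integral as an absolutely convergent one whenever $a$ and its derivatives are $O(\rho^3)$.

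Take $a=\alpha_{\hbar Ju}(H)\,\alpha_v(g)$. Each derivative in $\hbar$ brings at most one power of $u$. Hence
$$|\partial_\hbar^r\,\partial_{u,v}^\nu\,a|_k\le C\rho^3|g|_n\qquad(r\le3,\ |\nu|\le2d+4,\ |\hbar|\le1).$$
We may therefore differentiate (2.4) three times under the integral sign, and this gives the bound on $p'''$. It also gives
$$p'(0)=\sum_{j,l}J_{jl}\,\partial_jH\iint u_l\,\alpha_v(g)\,e(u\cdot v)\,du\,dv .$$
In the last integral let $\varepsilon\to0$ first. Fourier inversion for the function $v\mapsto\chi(\eta v)\alpha_v(g)$ gives the value $(i/2\pi)\,\partial_lg$, whatever $\eta$ is. $\square$

*Proof of Theorem 2.2.* By Theorem 1.1(a) and (2.1), the curve $\phi(s)=\beta^\hbar_s(\beta_{t-s}f)$ is differentiable in $B_\hbar$, with
$$\phi'(s)=\beta_s^\hbar\big((\delta_\hbar-\delta)\beta_{t-s}f\big).$$
Since $\beta_s^\hbar$ is isometric, (2.1) and Lemma 2.3 give $\|\phi'(s)\|_\hbar\le C\hbar^2|\beta_{t-s}f|_n$. As $\phi(t)-\phi(0)=\beta^\hbar_tf-\beta_tf$, the theorem follows from the mean value inequality. $\square$

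## 3. The proof of Theorem 1.1

We use the basic theorem on ordinary differential equations in the following form (see chapter IV of [L], and [Ro]).

> Let $X$ be a real Banach space, and let $F:X\to X$ be smooth, with $F$ and $DF$ bounded. For each $c\in X$ the problem $y'=F(y)$, $y(0)=c$ has a unique solution $t\mapsto\Psi_t(c)$, defined on all of $\mathbb R$. Moreover $\Psi_t\Psi_s=\Psi_{t+s}$, and $\Psi:\mathbb R\times X\to X$ is smooth.

We take $X=C_b(M,V)$ with the supremum norm, and identify $V$ with the subspace of constant functions. For $f\in B^\infty$ define
$$S_f:X\to C_b(M),\qquad S_f(c)(m)=f(m+c(m)).$$

**3.1 LEMMA.** *Each $S_f$ is smooth, and $DS_f(c)h=\sum_jS_{\partial_jf}(c)\,h_j$.*

*Proof.* Taylor's formula for the functions $x\mapsto f(m+x)$ gives
$$\Big\|S_f(c+h)-S_f(c)-\sum_jS_{\partial_jf}(c)\,h_j\Big\|_\infty\le|f|_2\,\|h\|_\infty^2 .$$
So $S_f$ has the stated derivative, and in particular is continuous. This derivative is obtained from the maps $S_{\partial_jf}$ by a bounded linear operation. Hence if all the $S_f$ are $C^r$, then they are all $C^{r+1}$. $\square$

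**3.2 Conclusion of the proof.** By the lemma, $F=(S_{\Phi_1},\dots,S_{\Phi_d})$ is a smooth map from $X$ to $X$ with $F$ and $DF$ bounded. Let $\Psi$ be its flow, and define
$$\beta_t(m)=m+\Psi_t(0)(m).$$
This is jointly continuous in $(t,m)$, and $\beta_0$ is the identity. We claim that
$$\beta_t(m+c(m))=m+\Psi_t(c)(m)\qquad(c\in X,\ m\in M).\tag{3.3}$$
Indeed, the two curves $c(m)+\Psi_t(0)(m+c(m))$ and $\Psi_t(c)(m)$ in $V$ both solve the Lipschitz equation $y'=\Phi(m+y)$ with $y(0)=c(m)$. So they coincide, which gives (3.3).

Taking $c=\Psi_s(0)$ in (3.3) gives $\beta_t\beta_s=\beta_{t+s}$, so $\beta$ is a flow. Taking $c$ to be a constant $x\in V$ gives, for $f\in B^\infty$,
$$\alpha_x(\beta_tf)=S_f(\Psi_t(x)).$$
The right side is a composition of smooth maps. It is therefore a smooth function $G(t,x)$ from $\mathbb R\times V$ to $C_b(M)$.

This is the smoothness asserted in (a). Explicitly, $g_r(t)=\partial_t^rG(t,0)$ satisfies $\alpha_xg_r(t)=\partial_t^rG(t,x)$. So $g_r(t)\in B^\infty$ and $\partial^\mu g_r(t)=\partial_t^r\partial_x^\mu G(t,0)$, whence $g_r'=g_{r+1}$ for every norm of $B^\infty$. The derivative of $g_0(t)=\beta_tf$ at $t=0$ is $DS_f(0)F(0)=\delta_\Phi f$. Differentiating $\beta_{t+s}f=\beta_s(\beta_tf)=\beta_t(\beta_sf)$ at $s=0$ completes the proof of (a).

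For (b), each $\beta_t$ comes from a homeomorphism, so it is an isometric automorphism of $C_b(M)$ preserving $A$. By (a) and the density of $B^\infty$, the group $\beta$ preserves $B$ and is strongly continuous there, and its generator extends $\delta_\Phi$. Finally, a dense subspace which lies in the domain of the generator and is invariant under the group is a core (corollary 3.1.7 of [BR]). This applies to $B^\infty$. $\square$

We remark that the quoted theorem on differential equations itself needs no estimates of higher derivatives. Existence and uniqueness are Picard's theorem, and Robbin's argument [Ro] for smoothness is as follows. The path $\gamma(s)=\Psi_{st}(c)$ is the unique zero in $C([0,1],X)$ of $\gamma-c-t\int_0^{\,\cdot}F\circ\gamma$, an expression which is smooth in $(t,c,\gamma)$. Its derivative in $\gamma$ is $1-R$, where $\|R^j\|\le(|t|\sup\|DF\|)^j/j!$, and so is invertible. By the implicit function theorem, $\Psi_t(c)=\gamma(1)$ is smooth in $(t,c)$.
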